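# Higher Order Brunnian States From Pair Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baas predicted that higher order Brunnian links have counterparts among quantum bound states. We prove this for Schrödinger operators in three dimensions with smooth, radial, compactly supported pair potentials. More generally, every finite list of clusters that contains no pair of identical particles is the complete list of bound clusters of some Bose system, and we determine all possible binding energies. The method also answers a question of Seiringer on negative scattering lengths.

## 1. Introduction

Three quantum particles may be bound although no two of them are. The best known examples were predicted by Efimov (1970) and detected in a cold gas by Kraemer et al. (2006). They are often compared with the Borromean rings.

Baas (2013) constructed a hierarchy of links $kB(n_1,\dots,n_k)$, in which Brunnian rings are the components of further Brunnian rings. His Main Prediction is that these links have corresponding states of matter, the basic example being a trimer of trimers. He also asked whether such states come from a Schrödinger equation.

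The purpose of this article is to show that they do, with two-body forces only, and that the possible binding patterns go well beyond those of links. We prove three results.

- The bound clusters of a Bose mixture, and their energies, can be prescribed (Main Theorem, Section 7).
- For $n_1,\dots,n_k\ge3$, one potential binds $N$ identical bosons exactly when $N$ is one of $n_1,\ n_1n_2,\ \dots,\ n_1\cdots n_k$. The ground states are clusters of clusters in space (Theorem 7.2).
- There is a potential of negative scattering length that binds three bosons and no other number (Addendum).

In each case the statement covers all particle numbers at once. The longer proofs are in the Appendix.

## 2. Links and Bound States

We consider finitely many species of bosons in $\mathbb R^3$, all of mass $1/2$, with $\hbar=1$. A *composition* $\mathbf n$ lists the number of particles of each species, and $|\mathbf n|$ is the total. The Hamiltonian is

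$$H(\mathbf n)=-\sum_i\Delta_i+\sum_{i<j}v_{ij}(|x_i-x_j|),$$

where $v_{ij}$ depends only on the two species. A *potential* always means a real, radial function in $C_c^\infty(\mathbb R^3)$.

Let $E(\mathbf n)$ be the bottom of the spectrum. It is the same with or without Bose symmetry, so we work on all of $L^2$. It vanishes for one particle and is subadditive in $\mathbf n$.

**Definition 2.1.** A composition with $|\mathbf n|\ge2$ is *bound* if $E(\mathbf n)<E(\mathbf n')+E(\mathbf n'')$ for every splitting $\mathbf n=\mathbf n'+\mathbf n''$ into nonzero parts.

By the HVZ theorem (Reed and Simon 1978), this holds exactly when there is an eigenvalue below the essential spectrum after removal of the centre of mass. As in Baas et al. (2014), "bound" is the counterpart of "linked".

**Definition 2.2.** Let $S$ be a finite set of compositions. Positive numbers $(b_{\mathbf s})_{\mathbf s\in S}$ are *superadditive* if

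$$b_{\mathbf s}>b_{\mathbf s_1}+\dots+b_{\mathbf s_r}$$

whenever $\mathbf s_1,\dots,\mathbf s_r\in S\setminus\{\mathbf s\}$ and $\mathbf s_1+\dots+\mathbf s_r\le\mathbf s$. Repetitions and $r=0$ are allowed. The least difference between the two sides is the *margin*.

If all members of $S$ are bound, the numbers $-E(\mathbf s)$ are necessarily superadditive.

**Definition 2.3.** Put $N_0=1$ and $N_j=n_1\cdots n_j$. A potential for one species has *type* $kB(n_1,\dots,n_k)$ if the bound particle numbers are exactly $N_1,\dots,N_k$.

In type $2B(3,3)$, two particles do not bind but three do, and two trimers do not bind but three do. The next definition describes the corresponding structure in space.

**Definition 2.4.** A single point is *$\sigma$-nested*. A set of $N_j$ points is $\sigma$-nested if it consists of $n_j$ $\sigma$-nested sets of $N_{j-1}$ points, whose diameters are less than $\sigma$ times the distance between any two of these sets.

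## 3. Known Brunnian States

First order states are well studied. Richard and Fleck (1994) bounded the range of couplings for which a system binds while its subsystems do not. The favourable role of nearly harmonic wells is discussed by Richard (2003). Brunnian states of four and five bosons were computed by Yamashita, Fedorov and Jensen (2010).

Baumgartner (1997) showed that three bosons can bind when there is no dimer and the scattering length is positive. Seiringer (2012) proved that a negative scattering length forces some number of bosons to bind, and asked whether infinitely many numbers must then bind.

For higher order states the closest work is Baas et al. (2014). They write down a nine-particle Hamiltonian with three species, formulate conditions for a trimer of trimers in a cluster approximation, and survey candidate systems. They do not show that the conditions can be met. We know of no earlier existence proof.

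For links the analogous problem is solved. By the Brunn–Debrunner–Kanenobu theorem, a family of subsets of a finite set, containing the singletons, is the family of nonsplit sublinks of a link exactly when it is closed under unions of intersecting members (Kanenobu 1986; see Dugowson 2010). For bound states even this condition will turn out to be unnecessary.

## 4. Frames

Our potentials consist of narrow harmonic wells cut into a high barrier.

**Definition 4.1.** A *design* assigns to each unordered pair of species finitely many *wells* at distinct distances $d>0$. Each well has a *stiffness* $\omega>0$ and a *depth* $g>0$. A *frame* is a finite set $X\subset\mathbb R^3$, labelled by species, in which every pair lies at the distance of one of its wells.

A design has finitely many frames up to congruence. Let $\nu_{ij}$ be the unit vector along the pair $ij$ of a frame. Define a symmetric matrix $K$ and a number $z$ by

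$$u\cdot Ku=\sum_{i<j}\omega_{ij}^2\big(\nu_{ij}\cdot(u_i-u_j)\big)^2,\qquad z(X)=\operatorname{Tr}\sqrt K-\sum_{i<j}g_{ij}.$$

Thus $z$ is the zero-point energy less the total depth.

A design gives potentials as follows. Rescale its distances so that they lie in an interval $(r_0,1)$ with $r_0>0$. This does not change $z$. Let $M\ge2$ be an integer bounding the size of any set with all distances in $[r_0,1]$, and put

$$\ell=M+1,\qquad R=22\ell.$$

For each pair of species choose a potential $W\ge0$ that equals $\omega^2(r-d)^2$ near each well and is positive elsewhere on $[0,R]$. Let $w=\sum g\,\zeta_d$, summed over the wells. Here the $\zeta_d\ge0$ are smooth, have disjoint supports in $(r_0,1)$, and equal $1$ near $d$. For a large parameter $\lambda$, set

$$v=\lambda^2W-\lambda w. \tag{1}$$

## 5. New Higher Order Frames

Two examples show the mechanism.

**Example 1.** Take $p$ collinear points, with all stiffnesses $1$ and all depths $2/\sqrt k$. The only nonzero eigenvalue of $K$ is $p$, with multiplicity $p-1$. Hence

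$$z=(p-1)\sqrt p\,\big(1-\sqrt{p/k}\big). \tag{2}$$

This is positive for $2\le p<k$ and zero for $p=k$. After a slight increase of the depths, $k$ points have negative energy and fewer points do not.

**Example 2.** Place $p$ triples from Example 1, with $k=3$, on one line. Join points of different triples by wells of small stiffness $\omega$ and depth $2\omega/9$. The nonzero eigenvalues of $K$ are $3+3(p-1)\omega^2$ and $3p\omega^2$, with multiplicities $2p$ and $p-1$. Therefore

$$z=\omega(p-1)\big(\sqrt{3p}-p\big)+O(\omega^2).$$

The leading term is positive for two triples and zero for three.

Two difficulties remain. A radial potential admits other frames than the intended ones, and these must be controlled. Also, $z$ gives the energy only to leading order in $\lambda$, whereas an exponentially small attraction could decide whether clusters bind.

## 6. The General Idea

The first difficulty is met by a careful choice of distances.

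**Lemma 6.1.** *There are algebraically independent positive numbers $t_1,t_2,\dots$, called marks, with $t_{i+1}\ge4t_i$ and the following property. Every finite subset of $\mathbb R^3$ whose distances are all differences of marks is either affinely independent or congruent to a set of marks.*

The proof is in Appendix A.

**Lemma 6.2.** *Take one species and a block of $k\ge3$ consecutive marks. Put a well of stiffness $1$ and depth $2/\sqrt k$ at each distance in the block. Then every frame with at least two points has $z\ge0$, with equality exactly when it is congruent to the block. A frame with more than $k$ points occurs only for $k=3$, and is then a tetrahedron with acute faces.*

*Proof.* For a frame of $p$ points,

$$\operatorname{Tr}K=p(p-1),\qquad \operatorname{Tr}K^2=2p(p-1)+2\sum\cos^2\vartheta,$$

where $\vartheta$ runs over the angles of all its triangles. So $\operatorname{Tr}K^2\le p^2(p-1)$, strictly unless the frame is collinear. Hölder's inequality gives

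$$\operatorname{Tr}\sqrt K\ge(\operatorname{Tr}K)^{3/2}(\operatorname{Tr}K^2)^{-1/2}. \tag{3}$$

Thus $z$ is at least the value (2), strictly unless the frame is collinear. Together with Lemma 6.1 this settles $p\le k$.

If $p>k$, Lemma 6.1 shows that $k=3$ and that the frame is a nondegenerate tetrahedron. The available lengths are $d$, $d'$ and $d+d'$, with $d'>3d$. A nondegenerate triangle with these lengths is isosceles, with base at most $4/3$ times the legs, so it is acute.

In an acute triangle $\sum\cos^2\vartheta=1-2\prod\cos\vartheta<1$. Hence $\operatorname{Tr}K^2<32$, and (3) gives $\operatorname{Tr}\sqrt K>\sqrt{54}$. The total depth is $\sqrt{48}$. ∎

Call a design *critical* if $z\ge0$ on all frames. A frame of a critical design is *complete* if it has at least two points and $z=0$.

**Proposition 6.3.** *Let $S$ be a finite set of compositions of at least two particles, none consisting of two identical particles. There is a critical design whose complete frames have exactly the compositions in $S$.*

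*Proof.* List $S$ as $\mathbf s_1,\mathbf s_2,\dots$, with the two-particle compositions last. Take successive disjoint blocks $P_i$ of $|\mathbf s_i|$ consecutive marks, and label $P_i$ by species according to $\mathbf s_i$. For any two marks of $P_i$, give their pair of species a well at their distance. Its stiffness is $\eta^i$ and its depth is $2\eta^i/\sqrt{|\mathbf s_i|}$, where $\eta>0$ is small.

An affinely dependent frame is congruent to a set of at least three marks. A difference determines its two marks, so these marks lie in one block, and each pair of points has the same unordered pair of species as its marks.

The individual labels then agree too. Indeed, suppose a point of species $A$ had a mark of species $B\ne A$. Two other points would both have species $B$ and marks of species $A$, which is impossible. So (2) applies to these frames, and also to two-point frames. It gives $z\ge0$, with equality exactly for the full blocks.

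Now let $X$ be a nondegenerate triangle or tetrahedron, and let $P_i$ be the first block that supplies an edge. Every distance in a block exceeds three times every distance in earlier blocks. This has two consequences:

- the two longest sides of any face come from the same block;
- the edges from $P_i$ form vertex-disjoint complete graphs.

If $|P_i|=2$, all edges come from two-mark blocks. The two longest sides of a face then join the same two species, so the third side joins identical particles. No two-mark block provides such a well. Hence $|P_i|\ge3$.

As $\eta\to0$, the quantity $\eta^{-i}z(X)$ tends to the sum of the values of $z$ in Lemma 6.2 over the complete graphs above. Their vertex sets are affinely independent, so the sum is positive. There are finitely many frames, so one small $\eta$ serves for all. ∎

**Proposition 6.4.** *Let $n_1,\dots,n_k\ge3$ and $\sigma>0$. There is a critical design for one species whose complete frames have exactly the sizes $N_1,\dots,N_k$. They are collinear and $\sigma$-nested.*

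*Proof.* We add wells one level at a time, starting from Lemma 6.2 with $n_1$ marks. Suppose level $j-1$ is done. Put $\mu=N_{j-1}$, $n=n_j$ and $Q=\{t_1,\dots,t_n\}$. Let $P\subset\mathbb R$ be a complete frame of $\mu$ points. Add wells, with a common stiffness $\omega$ and depth $g$, at the distances

$$\Lambda q+x-x',\qquad q\text{ a distance in }Q,\quad x,x'\in P.$$

We choose first $\Lambda$ large and then $\omega$ small.

*Geometry.* A frame splits into $p$ *groups*, which are frames of the old design, joined to each other by new wells. By packing, $p$ is bounded independently of $\Lambda$. All distances between two given groups use the same $q$.

Only finitely many arrays of $q$'s can arise, and the distance arrays of $p$ points in $\mathbb R^3$ form a closed set. So for large $\Lambda$ the $q$'s are themselves the distances of $p$ points. By Lemma 6.2, either $p\le n$, or $n=3$ and these points form a tetrahedron with acute faces.

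Call a frame *full* if it has $n$ groups, each a complete frame of $\mu$ points. An example is $P+\Lambda Q$. Full frames are $\sigma$-nested for large $\Lambda$. We claim that they are collinear.

For points $x_1<x_2<x_3$ on a line, put $c=(x_3-x_2,\ x_1-x_3,\ x_2-x_1)$. The distances $r_i$ from them to any point of space satisfy Stewart's identity

$$\sum c_ir_i^2=\sum c_ix_i^2=(x_2-x_1)(x_3-x_2)(x_3-x_1). \tag{4}$$

Apply this to three points of one group and a point of another. Then $r_i=\Lambda q+\alpha_i$, with finitely many possibilities for the $c_i$ and $\alpha_i$. For large $\Lambda$, (4) forces $\sum c_i\alpha_i=0$, so $\alpha_i$ is an affine function of $x_i$. By (4) again, its slope is $\pm1$. The fourth point therefore lies on the line, which proves the claim.

*Energy.* Write $K=K_0+\omega^2K_1$, separating the old and new wells, and let $\Pi$ project onto $\ker K_0$. First order perturbation theory gives

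$$\operatorname{Tr}\sqrt K=\operatorname{Tr}\sqrt{K_0}+\omega\operatorname{Tr}\sqrt{\Pi K_1\Pi}+o(\omega). \tag{5}$$

For a collinear frame, $K$ is a weighted graph Laplacian acting on the longitudinal displacements. So all full frames have the same $z$, and for them $\operatorname{Tr}\sqrt{\Pi K_1\Pi}=(n-1)\sqrt{n\mu}$. Choose $g$ so that this $z$ is exactly zero. Then

$$g=\omega\big(g_0+o(1)\big),\qquad g_0=2n^{-1/2}\mu^{-3/2}.$$

It remains to show that $z(X)>0$ when $p\ge2$ and $X$ is not full. This is clear for small $\omega$ if some group has $z>0$. Otherwise the groups have sizes $m_1,\dots,m_p\le\mu$, with sum $m$, and their own contributions to $z$ vanish.

Let $K'$ be the compression of $K_1$ to the translations of the individual groups. These lie in $\ker K_0$. By (5) and eigenvalue interlacing, it suffices to prove

$$\operatorname{Tr}\sqrt{K'}>g_0\sum_{h<i}m_hm_i. \tag{6}$$

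We have $\operatorname{Tr}K'=\sum_{h<i}(m_h+m_i)=(p-1)m$. Also $K'\le m$, because $\sum_{i<j}|u_i-u_j|^2\le m|u|^2$. Hence the left side of (6) is at least $(p-1)\sqrt m$. The right side is at most

$$g_0\frac{(p-1)m^2}{2p}=(p-1)\sqrt m\,\Big(\frac m{p\mu}\Big)^{3/2}\sqrt{\frac pn}.$$

This proves (6) for $p\le n$, except when $p=n$ and $m=n\mu$. In that case $X$ is full.

Finally let $p=4$ and $n=3$. Up to an error that vanishes as $\Lambda\to\infty$,

$$\operatorname{Tr}K'^2=\sum_{h<i}(m_h+m_i)^2+2\sum m_hm_i\cos^2\vartheta<32\mu^2.$$

The last sum runs over the face angles of the tetrahedron, with $hi$ the side opposite $\vartheta$. For large $\Lambda$, inequality (3) therefore gives $\operatorname{Tr}\sqrt{K'}>(3m)^{3/2}/(6\mu)$. Since $m\le4\mu$, this is at least $3g_0m^2/8$, and (6) follows. ∎

## 7. New States of Matter

The next result removes the second difficulty. It is proved in Appendices B and C.

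**Proposition 7.1.** *Fix a design and a finite set $S$ of compositions of at least two particles, each the composition of some frame. Let $-b_{\mathbf s}$ be the least value of $z$ on frames of composition $\mathbf s$. Suppose that $(b_{\mathbf s})$ is superadditive with margin at least $2\delta>0$, and that one of the following holds.*

(A) *Every frame with at least two points and composition outside $S$ has $z>0$.*

(B) *There is one species, $3\in S$, $2\notin S$, and every such frame has $z\ge-\delta/(10M)$.*

*Then for every $\varepsilon>0$ and all large $\lambda$, the potentials (1) have these properties.*

(i) *$|E(\mathbf s)/\lambda+b_{\mathbf s}|\le\varepsilon$ for $\mathbf s\in S$.*

(ii) *The bound compositions are exactly those in $S$, provided in case (B) that $E(2)=0$.*

(iii) *In the ground state of $\mathbf s\in S$, with probability at least $1-\varepsilon$, all distances are within $\varepsilon$ of those of a frame with $z<0$.*

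*The threshold for $\lambda$ is uniform when the depths range over a compact set on which the hypotheses hold with the same $\delta$.*

We can now realize the hierarchy with identical particles.

**Theorem 7.2.** *Let $n_1,\dots,n_k\ge3$ and $\sigma>0$. Let $b_1>0$ and $b_j>n_jb_{j-1}$ for $2\le j\le k$. There is a potential of type $kB(n_1,\dots,n_k)$ with $E(N_j)=-b_j$ for all $j$. It can be chosen so that each of these ground states is $\sigma$-nested with probability at least $1-\sigma$.*

The general statement is the following.

**Main Theorem.** *Let $S$ be a finite set of compositions of at least two particles, none consisting of two identical particles. Let $(b_{\mathbf s})_{\mathbf s\in S}$ be real numbers. The following are equivalent.*

1. *There are smooth, radial, compactly supported pair potentials for which the bound compositions are exactly those in $S$, and $E(\mathbf s)=-b_{\mathbf s}$ for all $\mathbf s\in S$.*
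2. *The numbers $b_{\mathbf s}$ are positive and superadditive.*

*Proof of both theorems.* Necessity was noted after Definition 2.2. For existence, start from the design of Proposition 6.3, or of Proposition 6.4 with $S=\{N_1,\dots,N_k\}$. In the second case $b$ is superadditive because $b_j/N_j$ is strictly increasing.

Let $\mathcal B$ be a closed cube centred at $b$, with half side $r$, consisting of superadditive vectors. For $\beta\in\mathcal B$, change the depths linearly in $\varepsilon_0\beta$ so that the complete frames of composition $\mathbf s$ have $z=-\varepsilon_0\beta_{\mathbf s}$.

In the first design this is done separately on each block. In the second it is a triangular linear system, because a complete frame of $N_j$ points has a fixed positive number of pairs at each level up to $j$, and none above. For small fixed $\varepsilon_0>0$, all other frames with at least two points keep $z>0$.

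Proposition 7.1(A) now applies uniformly on $\mathcal B$. For large $\lambda$ the bound compositions are those in $S$, and the continuous map

$$f(\beta)_{\mathbf s}=-E(\mathbf s)/(\varepsilon_0\lambda)$$

satisfies $\|f(\beta)-\beta\|_\infty\le r$. Thus $\beta\mapsto b+\beta-f(\beta)$ maps $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $f(\beta)=b$.

Replacing $v(x)$ by $\kappa^2v(\kappa x)$ multiplies all energies by $\kappa^2$, so we take $\kappa^2=1/(\varepsilon_0\lambda)$. Being $\sigma$-nested is an open, scale invariant condition, so the last claim of Theorem 7.2 follows from (iii). ∎

Giving every particle its own species, we obtain:

**Corollary 7.3.** *Any family of subsets of $\{1,\dots,N\}$, each with at least two elements, is the family of bound subsystems of $N$ distinguishable particles with pair potentials. In particular, for every link there is a system whose bound subsystems are exactly its nonsplit sublinks of two or more components.*

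This covers all the links of Baas (2013), including $2B(2,3)$, $2B(3,2)$ and the Hopf families. It also gives patterns that no link has. For example, $\{1,2\}$ and $\{2,3\}$ may be bound while $\{1,2,3\}$ is not.

Our potentials are designed for the purpose, and we make no claim that they occur between known atoms or nuclei. We also do not know which sets $S$ are possible when two identical particles bind.

## Addendum: On Negative Scattering Length

Seiringer (2012) left open whether every radial potential with negative scattering length binds an infinite sequence of particle numbers. The answer is no.

**Theorem.** *Let $S\subset\{3,4,\dots\}$ be finite, with $3\in S$. There is a potential for one species, with finite negative scattering length, whose bound particle numbers are exactly those in $S$. There is also such a potential with a two-body zero-energy resonance.*

For $S=\{3\}$ this gives $E(N)=\lfloor N/3\rfloor E(3)$ for all $N$.

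*Proof.* Take the design of Proposition 6.3 and append a last block of two marks. Give its well stiffness $\omega_0$ and depth $\tau\omega_0$, with $\tau\in[1/2,2]$.

A frame that uses both the new well and an old one is affinely independent, by Lemma 6.1. The first block that supplies one of its edges has at least three marks. So the last step in the proof of Proposition 6.3 gives $z>0$ at $\omega_0=0$, for small $\eta$.

Deepen the old wells slightly, as in Section 7, with the superadditive numbers $\beta_s=s^2$. Then take $\omega_0$ small. A frame that uses only the new well has at most four points, so it has $z\ge-12\omega_0$. Hence hypothesis (B) holds for all $\tau$.

The new two-point frame has $z=\omega_0(\sqrt2-\tau)$. By Lemma B.1, for large $\lambda$ we have $E(2)=0$ at $\tau=1$ and $E(2)<0$ at $\tau=2$. Fix such a $\lambda$, large enough for Proposition 7.1. As a function of $\tau$, $E(2)$ is continuous and nonincreasing. Let $\tau_*\in[1,2)$ be its last zero. For every $\tau\in[1/2,\tau_*]$ the bound numbers are exactly those in $S$.

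Let $u_\tau$ solve $-2u''+vu=0$ with $u(0)=0$ and $u'(0)=1$, and let $R'$ exceed the range of $v$. By Sturm's oscillation theorem, $E(2)=0$ exactly when $u_\tau>0$ on $(0,\infty)$. In that case $u_\tau'(R')\ge0$.

If $u_{\tau_*}'(R')$ were positive, $u_\tau$ would stay positive for $\tau$ slightly above $\tau_*$. So $u_{\tau_*}'(R')=0$, which is a zero-energy resonance.

For $\tau<\tau_*$, Sturm comparison gives $u_\tau'(R')>0$. The scattering length

$$a=R'-u_\tau(R')/u_\tau'(R')$$

is therefore finite, and it tends to $-\infty$ as $\tau\uparrow\tau_*$. ∎

## Appendix

### A. The marks

We prove Lemma 6.1. The reduction of a Gram determinant modulo $2$ is in the spirit of the argument on odd distances by Graham, Rothschild and Straus (1974).

A *circuit* is a minimal affinely dependent set. In $\mathbb R^3$ it has three, four or five points. We first choose the marks inductively so that no circuit of four or five points has all its distances among their differences.

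Suppose $t_1,\dots,t_{k-1}$ are chosen, and regard $\mathbb Z[t]=\mathbb Z[t_1,\dots,t_{k-1}]$ as a polynomial ring. A difference of two marks is nonzero modulo $2$. Three differences sum to zero modulo $2$ only if they are the three distances of a triple of marks.

We show that every sufficiently large $T$ can serve as $t_k$. We may then take it transcendental over the earlier marks.

Otherwise there are circuits $X(T)$ of four or five points, for a sequence $T\to\infty$, with a fixed pattern. That is, each distance is either a fixed old difference or equals $T-\alpha(x,y)$ for a fixed old mark $\alpha(x,y)$. The old differences divide the points into $p$ classes of fixed shape. By induction $p\ge2$, and by minimality each class is affinely independent.

*Different classes span orthogonal directions.* Let $x,x'$ lie in one class and $y,y'$ in another. Then

$$-2(x-x')\cdot(y-y')=|x-y|^2+|x'-y'|^2-|x-y'|^2-|x'-y|^2.$$

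The left side is bounded in $T$, so $\alpha(x,y)+\alpha(x',y')=\alpha(x,y')+\alpha(x',y)$. By independence, the two sums contain the same marks. Hence the right side vanishes.

*Two classes.* Call them $A$ and $B$. By dependence and orthogonality, their affine hulls meet in a point $o$, and

$$(T-\alpha(x,y))^2=|x-o|^2+|y-o|^2\qquad(x\in A,\ y\in B). \tag{7}$$

Subtracting these equations from one another shows that the position $o_A(T)$ of $o$ relative to $A$ is an affine function of $T$. The same holds for its position $o_B(T)$ relative to $B$. So (7) is a polynomial identity, valid for all real $T$.

Putting $T=\alpha(x,y)$ gives $o_A(\alpha(x,y))=x$ and $o_B(\alpha(x,y))=y$. Both classes are therefore collinear, so each has exactly two points. Then $o_A$ is injective, so $\alpha(x,y)$ does not depend on $y$. This makes the two points of $B$ coincide, a contradiction.

*Three or more classes.* After translation and passage to a subsequence, $X(T)/T$ converges to the vertices $u_1,\dots,u_p$ of a regular unit simplex. Thus $p\le4$.

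Choose a base point in each class. We may assume that the vectors from the base points to the other points of their classes converge, to $e_1,\dots,e_r$ with $r=|X|-p$. These vectors and the vectors $u_h-u_p$, $h<p$, are together linearly dependent. In particular $r\ge1$.

If $e$ is the limit of $x'-x$ in class $i$, and $y$ lies in class $h\ne i$, then $e\cdot(u_h-u_i)=\alpha(x',y)-\alpha(x,y)$. So the matrix $B_{ih}=e_i\cdot(u_h-u_p)$ has entries in $\mathbb Z[t]$. Let $s$ be its vector of row sums, and let $G$ be the Gram matrix of the $e_i$.

The Gram matrix of the $u_h-u_p$ has inverse $2(I-J/p)$, where $J$ is the matrix of ones. Hence the Schur complement

$$G-2BB^{\mathsf T}+\tfrac2p\,ss^{\mathsf T}$$

is singular. Write $d_i=|e_i|$. There are three cases.

- If $(r,p)=(1,3)$, then $3d_1^2=6|B|^2-2s^2$. This makes $d_1$ even, which is false.
- If $(r,p)=(1,4)$, then $2d_1^2=4|B|^2-s^2$. This makes $s$ even, and then $d_1$ even.
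- If $(r,p)=(2,3)$, then $\det(3G-2Z)=0$ for a matrix $Z$ over $\mathbb Z[t]$. When $e_1,e_2$ come from different classes, this determinant is $d_1^2d_2^2\ne0$ modulo $2$. When they span a triangle with third side $d_3$, we have $\det(6G-4Z)\equiv(d_1+d_2+d_3)^4$ modulo $2$. The triangle then has the distances of three marks, contrary to its affine independence.

This completes the choice of the marks.

Now let $X$ be affinely dependent, with distances among their differences. It contains a collinear triple. By the remark on parity, this triple is congruent to three marks $t_a<t_b<t_c$, and we place it at these positions on a line.

Let another point of $X$ have distances $r_a,r_b,r_c$ from the triple. Then (4) is a polynomial identity in the marks. Substituting $t_b$ for $t_a$ shows that $r_a^2$ and $r_b^2$ become equal. So either $r_a=r_b$, or $\{r_a,r_b\}=\{|t_d-t_a|,|t_d-t_b|\}$ for some $d$. In the second case the point lies on the line.

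The same holds for $r_b$ and $r_c$. No point is equidistant from three distinct collinear points, so the point lies on the line in any case.

Its position is $\sum m_it_i$, with integers $m_i$ of sum $1$. Its distances to $t_a,t_b,t_c$ are differences of marks, so

$$\sum m_i^2=1+2m_a=1+2m_b=1+2m_c.$$

Thus $m_a=m_b=m_c\in\{0,1\}$. The value $1$ would give $\sum m_i=3$. So $\sum m_i^2=1$, and the point is a mark. ∎

### B. Energies to leading order

We need a version of the harmonic approximation (compare Simon 1983) that allows degenerate minima and is uniform in the number of particles.

Fix a small $\gamma>0$. In a given configuration, call a pair

- a *bond* if its distance differs by less than $\gamma$ from one of its wells,
- *far* if its distance exceeds $R$,
- *bad* otherwise.

A *molecule* is a nonempty set $G$ of particles whose pairs are all bonds and whose members are far from all other particles. It has at most $M$ members.

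Replace each distance in $G$ by the nearby well distance. Only finitely many arrays arise, and the realizable arrays form a closed set. So for small $\gamma$ we obtain the distances of a frame. We write $z(G)$ for its value of $z$.

**Lemma B.1.** (a) *If a frame $X$ has composition $\mathbf n$, then $\limsup_{\lambda\to\infty}E(\mathbf n)/\lambda\le z(X)$.*

(b) *Let $\varepsilon>0$. For all small $\gamma$ there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and every $\mathbf n$,*

$$H(\mathbf n)\ge\lambda\sum_G\big(z(G)-\varepsilon\big).$$

*The right side is a multiplication operator, and the sum runs over the molecules with at least two members.*

*Proof.* (a) Use trial functions $f(\sqrt\lambda\,(x-X))$ with $f\in C_c^\infty$. Their energy divided by $\lambda$ tends to the expectation of $-\Delta+u\cdot Ku-\sum g_{ij}$ in $f$. The infimum of this over $f$ is $z(X)$.

(b) Constants $c_i>0$ are independent of $\mathbf n$ and $\lambda$. Let $N_{\rm bad}$ count the bad pairs. Let $N'$ count the pairs at distance less than $1$ that are not inside a molecule. We first show that

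$$N'\le c_1N_{\rm bad}. \tag{8}$$

Suppose that no particle at distance less than $1$ from $x_i$, including $i$ itself, is in a bad pair. These particles have mutual distances below $2$, so all their pairs are bonds. Any other particle is far from $i$. It is thus more than $R-1$ from each of them, and so far from each of them. They therefore form a molecule.

Consequently, every particle that belongs to no molecule is within distance $1$ of a member of a bad pair. Divide space into cubes of diameter $r_0$, and let $m_Q$ count such particles in the cube $Q$. At most $c_2N_{\rm bad}$ cubes have $m_Q>0$. Two particles in one cube form a bad pair, so $\sum m_Q(m_Q-1)\le2N_{\rm bad}$. Since $N'\le c_3\sum m_Q^2$ and $m^2\le2m(m-1)+1$, inequality (8) follows.

Next, for any bounded Lipschitz vector field $F$, expanding $\|\nabla\psi+\lambda F\psi\|^2\ge0$ gives

$$-\Delta+\lambda^2|F|^2\ge\lambda\operatorname{div}F. \tag{9}$$

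Consider a set $G$ of at least two particles, together with an assignment of wells to its pairs $e$ that is realized by a frame. Put $\xi_e=\omega_e(r_e-d_e)$, where $r_e$ is the length of $e$. The Gram matrix $\Gamma$ of the gradients $\nabla\xi_e$ is a continuous function of the distances in $G$. Its value $\Gamma_0$ at the frame has the same nonzero eigenvalues as $K$. Define

$$A=\sqrt{1-\kappa}\,(\Gamma_0+\kappa)^{-1/2},\qquad F_G=\sum_{e,f}A_{ef}\,\xi_f\nabla\xi_e.$$

Where all $|r_e-d_e|\le2\gamma$, we have $|F_G|^2=A\xi\cdot\Gamma A\xi$ and $\operatorname{div}F_G=\operatorname{Tr}A\Gamma+O(\gamma)$. Choose first $\kappa>0$ and then $\gamma$ small. In this region we obtain $\Gamma\le\Gamma_0+\kappa$ and

$$|F_G|^2\le(1-\kappa)\sum_eW(r_e),\qquad \operatorname{div}F_G\ge\operatorname{Tr}\sqrt K-\varepsilon.$$

Let $\chi_G$ be a product of Lipschitz cutoffs with values in $[0,1]$. For each pair there is a factor equal to $1$ for $|r_e-d_e|\le\gamma$ and to $0$ for $|r_e-d_e|\ge2\gamma$. One further factor depends on the distance from $G$ to the other particles. It is $0$ up to distance $1$, and $1$ from distance $2$ on.

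Set $F=\sum\chi_GF_G$, summed over sets and assignments. At any configuration the nonzero terms involve disjoint sets, so $|F|^2\le(1-\kappa)\sum_{i<j}W$. By (9),

$$H\ge\kappa\lambda^2\sum_{i<j}W+\lambda\Big(\operatorname{div}F-\sum_{i<j}w\Big).$$

The first term is at least $c_4\lambda^2N_{\rm bad}$. A molecule has $\chi_G=1$ locally, and contributes at least $z(G)-\varepsilon$ to the bracket. Every other nonzero term of the bracket is bounded and involves a pair counted by $N'$, and each such pair is involved at most twice. By (8), the first term absorbs these terms for large $\lambda$. ∎

### C. Exact thresholds

We prove Proposition 7.1. The tools are IMS localization and Persson's theorem (see Cycon et al. 1987), a weighted estimate of the kind introduced by Agmon (1982), and the nearest neighbour argument of Dyson (1957).

We may assume $\varepsilon\le\delta/(10M)$. In case (A) we also take $\varepsilon$ below all positive values of $z$. A *cluster* means a set $C$ of particles with composition in $S$, and $E(C)$ is the energy of that composition. Clusters have at most $M$ members. All constants below are independent of $\lambda$ and of the total number of particles. They are also uniform on the compact sets of depths in the statement.

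**Step 1. The compositions in $S$.** For $\mathbf s\in S$, let $\Omega$ be the set of configurations that form a single molecule with $z<0$. Outside $\Omega$, superadditivity shows that the sum in Lemma B.1(b) is at least $-b_{\mathbf s}+2\delta-\delta/10$. Hence, for large $\lambda$,

$$H(\mathbf s)\ge\lambda\big(-b_{\mathbf s}-\varepsilon+\tfrac32\delta\,1_{\Omega^c}\big),\qquad E(\mathbf s)\le\lambda(-b_{\mathbf s}+\varepsilon). \tag{10}$$

This proves (i). The set $\Omega$ is bounded modulo translations, so a ground state exists by Persson's theorem. By (10), it gives $\Omega^c$ probability at most $2\varepsilon/\delta$. Since $\varepsilon$ and $\gamma$ can be taken arbitrarily small, (iii) follows.

By (i), any disjoint clusters $C_1,\dots,C_r$ properly contained in a cluster $D$ satisfy

$$E(C_1)+\dots+E(C_r)\ge E(D)+\delta\lambda\qquad(r\ge0). \tag{11}$$

**Step 2. Two estimates for one cluster.** Let $X_C$ be the centre of mass of $C$, let $h_C$ be its internal Hamiltonian, and put

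$$\rho_C=\Big(\sum_{i\in C}|x_i-X_C|^2\Big)^{1/2}.$$

A molecule has $\rho_C<\sqrt M\le\ell-1$. So by (10), $h_C\ge E(C)+\delta\lambda$ on functions supported in $\{\rho_C\ge\ell-1\}$. We claim that

$$h_C-4\cdot1_{\{\rho_C\ge r\}}\ge E(C)-c_5\lambda^{-1}e^{-r}\qquad\text{for all }r\ge\ell. \tag{12}$$

By Persson's theorem, the operator $h'$ on the left has a normalized ground state $u$, with energy $E'\le E(C)$. Let $f$ be $0$ for $\rho_C\le\ell-1$, equal to $e^{\min(\rho_C,r)/2}$ for $\rho_C\ge\ell$, and linear in $\rho_C$ in between. Then

$$(\delta\lambda-4)\|fu\|^2\le\langle fu,(h'-E')fu\rangle=\|u\nabla f\|^2\le e^\ell+\tfrac14\|fu\|^2.$$

So $\int_{\rho_C\ge r}|u|^2\le e^{\ell-r}/(\delta\lambda-5)$. Since $E'\ge E(C)-4\int_{\rho_C\ge r}|u|^2$, this proves (12).

For the second estimate, let $d(X)$ be the distance from $X\in\mathbb R^3$ to a finite nonempty set. If $u\in H^1(\mathbb R^3)$ vanishes where $d\le1$, then

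$$\int e^{-d/20}|u|^2\le16000\int|\nabla u|^2. \tag{13}$$

To see this, follow a ray from a point of the set until it leaves the Voronoi cell of that point, at radius $r_1$. For $1\le r\le r_1$, Cauchy–Schwarz gives $|u(r)|^2\le\int_1^{r_1}|\partial_su|^2s^2\,ds$. Multiply by $r^2e^{-r/20}$, integrate over $r$ and the direction, and sum over the cells.

**Step 3. Localization.** Fix $\mathbf n\notin S$ with $|\mathbf n|\ge2$. Let $\Phi$ be the minimum of $\sum E(C)$ over all families of disjoint clusters, including the empty family. We shall prove that $H(\mathbf n)\ge\Phi$.

For a cluster $C$ put

$$d_C=\min_{j\notin C}|x_j-X_C|,\qquad \tau_C=\max(\rho_C,\ell)/d_C.$$

Call $C$ *isolated* if $\tau_C\le1/10$. Its internal distances are then at most $d_C/5$, and its distances to other particles are at least $9d_C/10$.

Two isolated clusters $C,D$ are disjoint, or one contains the other. Otherwise, choosing $i\in C\cap D$, $j\in C\setminus D$ and $l\in D\setminus C$ would make each of $|x_i-x_j|$ and $|x_i-x_l|$ smaller than the other.

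Let $\theta_C$ be $0$ for $\tau_C\le1/20$, equal to $\pi/2$ for $\tau_C\ge1/10$, and linear in $\tau_C$ in between. We have $|\nabla\rho_C|\le1$ and $|\nabla d_C|\le\sqrt2$, and $d_C\ge10\ell\ge30$ in the transition region. Hence

$$|\nabla\theta_C|^2\le4\cdot1_{\{1/20\le\tau_C\le1/10\}}. \tag{14}$$

List the clusters in order of nonincreasing size. Starting from $\psi\in H^1$, go through the list and form a binary tree of functions. On a given branch, skip $C$ if it meets a cluster already accepted there. Otherwise *test* it: split the current function $\varphi$ into $\varphi\cos\theta_C$, where $C$ is *accepted*, and $\varphi\sin\theta_C$, where $C$ is *rejected*.

The leaves satisfy $\sum|\varphi|^2=|\psi|^2$. The IMS formula, applied at each split, gives

$$\langle\psi,H\psi\rangle=\sum_{\text{leaves}}\Big\langle\varphi,\Big(H-\sum_{C\text{ tested}}|\nabla\theta_C|^2\Big)\varphi\Big\rangle, \tag{15}$$

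where the inner sum follows the branch leading to the leaf.

**Step 4. One leaf.** Fix a leaf $\varphi$. Let $\mathcal C$ be its family of accepted clusters, and let $L$ be the set of remaining particles. Put

$$Y=\sum_{C\in\mathcal C}E(C)-\Phi\ge0.$$

Where $\varphi\ne0$, every accepted cluster is isolated. Every cluster contained in $L$ was rejected, so it has $\tau>1/20$ there. Write

$$H=\sum_{C\in\mathcal C}\big(h_C-|C|^{-1}\Delta_{X_C}\big)+H_L+I,$$

where $I$ contains the remaining pair potentials. The following inequalities are understood as expectations in $\varphi$.

*Rejected clusters.* At a given configuration, only the isolated ones contribute to (15). None lies inside an accepted cluster, since it would have been skipped. So every accepted cluster that meets one of them is properly contained in it.

Suppose $p$ of the isolated rejected clusters are maximal among these. They are disjoint. Substituting them for the accepted clusters they contain, and using (11), gives $Y\ge p\delta\lambda$. By (14), the total error from rejected clusters is at most $4\cdot2^Mp$. For large $\lambda$ this is at most $Y/2$.

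*Accepted clusters.* In the transition region of $C$, either $d_C\le20\ell$ or $\rho_C\ge\max(\ell,d_C/20)$. The distance $d_C$ does not depend on the internal coordinates of $C$. We may therefore apply (12) with $r=\max(\ell,d_C/20)$, at a cost of at most $c_5\lambda^{-1}e^{-d_C/20}$.

The function $\varphi$ vanishes where $d_C\le10\ell$. So by (13), the kinetic energy of $X_C$ covers this cost for large $\lambda$. If $J_1$ counts the accepted clusters with $d_C\le20\ell$, we obtain

$$\sum_{C\in\mathcal C}\big(h_C-|C|^{-1}\Delta_{X_C}-|\nabla\theta_C|^2\big)\ge\Phi+Y-4J_1.$$

*Remaining particles.* Let $J_2$ count the clusters that are molecules of the configuration of $L$ taken alone. We claim that

$$H_L\ge-c_6\lambda J_2-Y/2.$$

In case (A) this is immediate from Lemma B.1(b). In case (B) with $|L|\le2$, we have $H_L\ge0$ because $E(2)=0$.

In case (B) with $|L|\ge3$, the molecules that are not clusters cost at most $\delta\lambda|L|/10$ in Lemma B.1(b). Adding disjoint triples from $L$ to $\mathcal C$, and using (11) with $r=0$, shows that $Y\ge\delta\lambda\lfloor|L|/3\rfloor\ge\delta\lambda|L|/5$. The claim follows.

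*The interaction $I$.* Every pair in $I$ joins an isolated cluster to an outside particle, so its distance is at least $9\ell>1$. Its potential is thus nonnegative, and is at least $c_7\lambda^2$ if the distance is at most $R$.

A cluster counted by $J_1$ has an outside particle within $22\ell=R$ of its members. A molecule $G$ counted by $J_2$ has $\rho_G<\ell$ and $\tau_G>1/20$, so $d_G<20\ell$. It too has an outside particle within $R$ of its members. That particle is not in $L$, because $G$ is a molecule of $L$.

All these sets are disjoint, so each pair is used at most twice. Hence

$$I\ge\tfrac12c_7\lambda^2(J_1+J_2).$$

Adding the four estimates shows that, for large $\lambda$, the leaf contributes at least $\Phi\|\varphi\|^2$ to (15). Therefore $E(\mathbf n)\ge\Phi$.

**Step 5. Conclusion.** Since $\mathbf n\notin S$, a minimizing family, together with the leftover single particles, partitions the system into at least two parts. By subadditivity, some splitting has $E(\mathbf n')+E(\mathbf n'')\le\Phi$. Hence $E(\mathbf n)=\Phi$, and $\mathbf n$ is not bound.

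Now split any $\mathbf s\in S$ into two nonzero parts. By what we have proved, their total energy is a sum of energies of disjoint proper subclusters. By (11) it is at least $E(\mathbf s)+\delta\lambda$. So $\mathbf s$ is bound, which proves (ii). ∎

## References

Agmon, S. (1982). *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*. Princeton University Press.

Baas, N. A. (2013). New states of matter suggested by new topological structures. *Int. J. Gen. Syst.* 42, 137. arXiv:1012.2698.

Baas, N. A., Fedorov, D. V., Jensen, A. S., Riisager, K., Volosniev, A. G. and Zinner, N. T. (2014). Higher-order Brunnian structures and possible physical realizations. *Phys. At. Nucl.* 77, 336. arXiv:1205.0746.

Baumgartner, B. (1997). The existence of many-particle bound states despite a pair interaction with positive scattering length. *J. Phys. A* 30, L741.

Cycon, H. L., Froese, R. G., Kirsch, W. and Simon, B. (1987). *Schrödinger Operators*. Springer.

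Dugowson, S. (2010). On connectivity spaces. arXiv:1001.2378.

Dyson, F. J. (1957). Ground-state energy of a hard-sphere gas. *Phys. Rev.* 106, 20.

Efimov, V. (1970). Energy levels arising from resonant two-body forces in a three-body system. *Phys. Lett. B* 33, 563.

Graham, R. L., Rothschild, B. L. and Straus, E. G. (1974). Are there $n+2$ points in $E^n$ with odd integral distances? *Amer. Math. Monthly* 81, 21.

Kanenobu, T. (1986). Hyperbolic links with Brunnian properties. *J. Math. Soc. Japan* 38, 295.

Kraemer, T. et al. (2006). Evidence for Efimov quantum states in an ultracold gas of caesium atoms. *Nature* 440, 315.

Reed, M. and Simon, B. (1978). *Methods of Modern Mathematical Physics IV*. Academic Press.

Richard, J.-M. (2003). Borromean binding. arXiv:nucl-th/0305076.

Richard, J.-M. and Fleck, S. (1994). Limits on the domain of coupling constants for binding $N$-body systems with no bound subsystems. *Phys. Rev. Lett.* 73, 1464.

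Seiringer, R. (2012). Absence of bound states implies non-negativity of the scattering length. *J. Spectr. Theory* 2, 321. arXiv:1204.0435.

Simon, B. (1983). Semiclassical analysis of low lying eigenvalues I. *Ann. Inst. H. Poincaré A* 38, 295.

Yamashita, M. T., Fedorov, D. V. and Jensen, A. S. (2010). Universality of Brunnian ($N$-body Borromean) four- and five-body systems. *Phys. Rev. A* 81, 063607. arXiv:0911.1722.
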